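\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Two-weight inequalities on Morrey spaces]
{A characterization of the two-weight inequalities for Riesz potentials on Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the two-weight inequalities for the Riesz potential between global Morrey spaces, for all exponents $1<p,q<\infty$. For spaces of Samko type the weight of the source and the measure of the target are arbitrary. The characterization is an explicit two-sided estimate of the operator norm: testing ratios of Sawyer type are computed one cube at a time and are then integrated with respect to a content of Hausdorff type. The same formula holds for every positive dyadic operator. For Muckenhoupt weights and $p<q$ we obtain in the subcritical range a simpler formula, which extends the trace theorem of D.~R.~Adams to Morrey spaces.
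\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Given $1<p<\infty$, a locally finite Borel measure $\mu$ on $\rn$ and a positive function $\varphi$ on the set of balls, the Morrey space $\cL^p(\varphi,\mu)$ is defined by the norm
\begin{equation*}
\|f\|_{\cL^p(\varphi,\mu)}=\sup_B\left(\frac1{\varphi(B)}\int_B|f|^p\,d\mu\right)^{1/p}.
\end{equation*}
We write $\cL^p(\varphi,w)$ when $d\mu=w\,dx$ and $w$ is a weight, that is, a locally integrable function which is positive almost everywhere. The choice
\begin{equation}\label{scale}
\varphi(B(x,r))=r^{\lambda_1}\,w(B(x,r))^{\lambda_2/n}
\end{equation}
gives the scale $\cL^{p,\lambda}(w)$ of Duoandikoetxea and Rosenthal \cite{DR20}. Besides $L^p(w)$, one finds in it
\begin{itemize}
\item the spaces of Samko \cite{Sam09}, for $\lambda_2=0<\lambda_1<n$;
\item those of Komori and Shirai \cite{KS09}, for $\lambda_1=0<\lambda_2<n$;
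\item those of Poelhuis and Torchinsky \cite{PT15}, for $\lambda_1<0$ and $\lambda_2=n$.
\end{itemize}
Let $I_\alpha f(x)=\int f(y)|x-y|^{\alpha-n}\,dy$, with $0<\alpha<n$. The problem solved in this paper is to describe the pairs $(w,\mu)$ for which
\begin{equation}\label{problem}
\|I_\alpha f\|_{\cL^q(\psi,\mu)}\le C\|f\|_{\cL^p(\varphi,w)}\qquad\text{for all } f\ge0.
\end{equation}

The answer is known for Lebesgue spaces. For $w=1$ we mention the results of Adams \cite{Ad71} and of Kerman and Sawyer \cite{KeS86}. For two weights and $p\le q$ it is given by the testing conditions of Sawyer \cite{Sa88}, with a dyadic version in \cite{LSU09}, and for $q<p$ it can be found in \cite{COV06,Ta14,HHL16}. For Morrey spaces the unweighted inequality is due to Adams \cite{Ad75}. Conditions for \eqref{problem} or for its analogue for maximal operators appear in \cite{Ol95,KS09,IKS11,SST11,Ta15,LX17,NST18} and, recently, in \cite{HKST1,HKST2}. They are either one-sided or subject to restrictions on the weights or on the parameters. Characterizations have been obtained for the local spaces, in which only the balls centered at the origin count (\cite{NST20,DR22}). Part of the difficulty can be seen in \cite{DR20}: the relevant weights go beyond $A_p$, so that Sawyer's test functions $w^{1-p'}\chi_Q$ need not even be integrable. We do not know of an earlier characterization of \eqref{problem} for global spaces in the full range of parameters, even for $w=1$. The corresponding question for the maximal operator, raised in \cite{DR20}, is not considered here.

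In Section \ref{prelim} we prepare the tools. Let $\sigma=w^{1-p'}$. We attach to each function $u\ge0$ a content $\rho(u)$, which for $u$ with bounded support equals
\begin{equation*}
\rho(u)=\inf\Big\{\sum_j\varphi(R_j)+\int_{\rn\setminus\bigcup_jR_j}u\,\sigma\ :\ R_j\text{ dyadic cubes}\Big\}.
\end{equation*}
With it we construct the substitutes of Sawyer's test functions. The key fact is a nonlinear maximal theorem (Proposition \ref{doob}), which holds whether or not the Hardy-Littlewood maximal operator is bounded on the space.

In Section \ref{dyadic} we prove the main result, Theorem \ref{main}, for an arbitrary positive dyadic operator $T$. To each cube $Q$ and each height $s$ we associate two testing ratios, $\theta(Q,s)$ and $\theta^*(Q,s)$, computed from the data inside $Q$. If $h_Q$ is the potential of $\mu$ localized to $Q$, the norm of $T$ from the Morrey space to $L^q(\mu)$ satisfies
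\begin{equation*}
\|T\|^q\sim\int_0^\infty\rho\Big(\sup_{\theta(Q,s)>t}s^p\chi_Q\Big)\,dt+\int_0^\infty\rho\Big(\sup_{\theta^*(Q,s)>t}s^ph_Q^{p'}\Big)\,dt
\end{equation*}
for all $1<p,q<\infty$, with constants depending only on $p$ and $q$. No auxiliary weight has to be found in order to evaluate the right-hand side.

In Section \ref{riesz} we deduce the characterization of \eqref{problem} (Theorem \ref{teoriesz}). We show that the second integral is enough when the maximal operator is bounded on the source space, as it is for the weights of \cite{DR20}. For $A_p$ weights and $p<q$ we give a simpler formula (Theorem \ref{teoadams}). In the classical case $w=1$, $\varphi(B(x,r))=r^{\lambda_1}$, $0<\lambda_1<n-\alpha p$, it says that
\begin{equation}\label{classical}
\|I_\alpha\|_{\cL^{p}(\varphi,1)\to L^q(\mu)}^q\sim\int_{\rn}\sup_{r>0}\frac{\mu(B(x,r))}{r^{\beta}}\,dH^{\lambda_1}_\infty(x),
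\end{equation}
where $\beta=\lambda_1+q\big(\frac{n-\lambda_1}p-\alpha\big)$ and the integral is the Choquet integral with respect to the Hausdorff content. Formally, $\lambda_1=0$ gives the condition of \cite{Ad71}.

Several ideas are borrowed. Hausdorff contents were used in the duality of Morrey spaces by Adams and Xiao \cite{AX04}, and in weighted problems by Tanaka \cite{Ta15}. Lemma \ref{frostman} is a form of Frostman's lemma, and our extremal functions are a continuous version of the optimal bases of Fujishige \cite{Fu80}. The decomposition according to the size of $Tf$ comes from \cite{Sa88,LSU09}, and the use of quantiles instead of averages from \cite{St79}. Lemma \ref{select} is in the spirit of the covering lemma of Melnikov used in \cite{OV98}.

\section{Preliminary results and extremal functions in weighted Morrey spaces}\label{prelim}

In this section and the next one we fix a dyadic lattice $\cD$ in the sense of \cite{LN19}. This is a system of half-open dyadic cubes such that each bounded set lies in one of them. The word cube refers to the members of $\cD$, the side of $Q$ is $\ell(Q)$, and $R\subset Q$ allows $R=Q$. We use the conventions $0\cdot\infty=0$ and $\sup\emptyset=0$.

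Let $1<p<\infty$. Let $\sigma$ be measurable with $0<\sigma<\infty$ a.e., not necessarily locally integrable, and write $d\sigma=\sigma\,dx$. Let $\varphi:\cD\to(0,\infty)$ satisfy
\begin{equation}\label{gauge}
\varphi(R)\le\varphi(Q)\ \text{ if }R\subset Q,\qquad \lim_{Q\ni x,\ \ell(Q)\to0}\frac{|Q|}{\varphi(Q)}=0\ \text{ for a.e. }x.
\end{equation}
We work with the space $X$ and its associate space $X'$, given by
\begin{equation*}
\|f\|_X=\sup_Q\left(\frac1{\varphi(Q)}\int_Q|f|^p\,d\sigma\right)^{1/p},\qquad \|h\|_{X'}=\sup_{\|f\|_X\le1}\int|fh|\,d\sigma.
\end{equation*}
For $\sigma=w^{1-p'}$ the map $f\mapsto f\sigma$ takes $X$ onto the dyadic version of $\cL^p(\varphi,w)$.

A function $\eta\ge0$ is \emph{admissible} if $\int_Q\eta\,d\sigma\le\varphi(Q)$ for all $Q$. For measurable $u:\rn\to[0,\infty]$ we define
\begin{equation*}
\rho(u)=\sup\Big\{\int\eta\,d\sigma:\ \eta\le u,\ \eta\text{ admissible}\Big\}.
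\end{equation*}
It is immediate that $\rho$ is monotone and subadditive, that $\rho(u)\le\int u\,d\sigma$, and that $u_k\uparrow u$ implies $\rho(u_k)\uparrow\rho(u)$. Also, for any cubes $R_j$ and any $F\ge0$,
\begin{gather}
\rho(u)\le\sum_j\varphi(R_j)+\rho\big(u\chi_{\rn\setminus\bigcup_jR_j}\big),\label{cover}\\
\int\min(F^p,u)\,d\sigma\le\max(1,\|F\|_X^p)\,\rho(u).\label{minrho}
\end{gather}

We say that $R$ is \emph{full} for $u$ if $\rho(u\chi_R)=\varphi(R)$. A cube which is full for $u$ is full for any larger function. We denote by $E_Q(u)$ the set of points of $Q$ which lie in no full subcube of $Q$.

\begin{lemma}\label{frostman}
Let $R_j$ be the maximal subcubes of $Q$ which are full for $u$. Then
\begin{equation*}
\rho(u\chi_Q)=\sum_j\varphi(R_j)+\int_{E_Q(u)}u\,d\sigma.
\end{equation*}
\end{lemma}

\begin{proof}
The inequality $\le$ follows from \eqref{cover}. For the other one, notice that for a cube $R$ with children $R'$,
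\begin{equation*}
\rho(u\chi_R)=\min\Big(\varphi(R),\sum_{R'}\rho(u\chi_{R'})\Big).
\end{equation*}
Indeed, take an admissible function on each child and multiply their sum by the largest constant in $(0,1]$ for which the integral is at most $\varphi(R)$. The result is admissible because $\varphi$ is monotone. Thus $\rho$ is additive over the children of a cube which is not full. Iterating $N$ times we get
\begin{equation*}
\rho(u\chi_Q)=\sum_{\ell(R_j)\ge2^{-N}\ell(Q)}\varphi(R_j)+\sum_P\rho(u\chi_P),
\end{equation*}
where $P$ runs over the subcubes of $Q$ of side $2^{-N}\ell(Q)$ which are not contained in any $R_j$. These cubes cover $E_Q(u)$. Let $a_N(x)$ be the infimum of $\varphi(R)/|R|$ over the cubes $R\ni x$ with $\ell(R)\le2^{-N}\ell(Q)$. Each function $\min(u,a_N/\sigma)\chi_P$ is admissible, so the last sum is at least $\int_{E_Q(u)}\min(u,a_N/\sigma)\,d\sigma$. By \eqref{gauge} we have $a_N\uparrow\infty$ a.e., and we let $N\to\infty$.
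\end{proof}

The extremal functions are obtained by increasing a multiple of a given function $g\ge0$, and freezing it on each cube at the moment when that cube becomes full. For $x\in Q$ and $0\le s\le\infty$ we set
\begin{equation*}
\tau^g_Q(x)=\inf\{r>0:x\notin E_Q(r^pg^p)\},\qquad e^g_{Q,s}=g\,\min(s,\tau_Q^g)\,\chi_Q,
\end{equation*}
with $\inf\emptyset=\infty$. The function $\tau_Q^g$ decreases when $g$ or $Q$ increase, and $\tau_Q^{cg}=\tau_Q^g/c$ for a constant $c>0$.

\begin{lemma}\label{extremal}
Let $g\ge0$ and $\|g^{p-1}\chi_Q\|_{X'}<\infty$.

(a) For $s<\infty$ it holds that $\int(e^g_{Q,s})^p\,d\sigma=\rho(s^pg^p\chi_Q)$. Moreover, $\|e^g_{Q,s}\|_X\le1$ for all $s\le\infty$.

(b) For $0<s\le\infty$ it holds that
\begin{equation*}
\int_0^s\rho(r^pg^p\chi_Q)\,\frac{dr}{r^p}\le p'\int e^g_{Q,s}\,g^{p-1}\,d\sigma.
\end{equation*}
For $s=\infty$ both sides are equal to $p'\|g^{p-1}\chi_Q\|_{X'}$.
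\end{lemma}

\begin{proof}
(a) For $z>0$ let $m(z)=\rho(zg^p\chi_Q)$ and $I(z)=\int_{E_Q(zg^p)}g^p\,d\sigma$. The function $I$ is finite and nonincreasing. Lemma \ref{frostman} and \eqref{cover} give $m(z')\le m(z)+(z'-z)I(z)$ for all $z,z'>0$, and hence $m(z)-m(0+)=\int_0^zI$. If $\eta\le zg^p\chi_Q$ is admissible, then
\begin{equation*}
\int\eta\,d\sigma\le z^{1/p'}\int_Q\eta^{1/p}g^{p-1}\,d\sigma\le z^{1/p'}\|g^{p-1}\chi_Q\|_{X'},
\end{equation*}
so that $m(0+)=0$. By Fubini's theorem $\int_0^{s^p}I=\int(e^g_{Q,s})^p\,d\sigma$, which is the first assertion. For $R\subset Q$ we have $e^g_{Q,s}\le e^g_{R,s}$ on $R$, and therefore $\int_R(e^g_{Q,s})^p\,d\sigma\le\varphi(R)$. The same bound for $R\supset Q$ follows from \eqref{gauge}, and the case $s=\infty$ from monotone convergence.

(b) We use the identity
\begin{equation}\label{ident}
\int_0^\infty\min(a,rb)^p\,\frac{dr}{r^p}=p'\,a\,b^{p-1}.
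\end{equation}
Since $e^g_{Q,r}=\min(e^g_{Q,s},rg)$ for $r\le s$, the inequality follows from (a). Its right-hand side is at most $p'\|g^{p-1}\chi_Q\|_{X'}$. On the other hand, \eqref{ident} and \eqref{minrho} give, for any $g\ge0$,
\begin{equation}\label{dualnorm}
p'\|g^{p-1}\chi_Q\|_{X'}\le\int_0^\infty\rho(r^pg^p\chi_Q)\,\frac{dr}{r^p}.
\end{equation}
This proves the last assertion.
\end{proof}

\subsection{The case of constant functions}

From now on we assume that
\begin{equation}\label{locint}
\int_0^\infty\rho(r^p\chi_Q)\,\frac{dr}{r^p}<\infty\qquad\text{for every cube }Q.
\end{equation}
By \eqref{dualnorm} and Lemma \ref{extremal} this is the same as $\|\chi_Q\|_{X'}<\infty$. For $g=1$ we drop the superscript and write $E_{Q,s}=E_Q(s^p)$. Then
\begin{equation}\label{layers}
e_{Q,s}=\int_0^s\chi_{E_{Q,r}}\,dr,\qquad \rho(s^p\chi_Q)=\int_0^spr^{p-1}\sigma(E_{Q,r})\,dr.
\end{equation}
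In particular $e_{Q,s}=s$ on $E_{Q,s}$, and $\sigma(E_{Q,s})<\infty$. If $R\subset Q$ and no cube $P$ with $R\subsetneq P\subset Q$ is full for the constant $s^p$, the definitions give
\begin{equation}\label{hered}
E_{R,s}=E_{Q,s}\cap R\qquad\text{and}\qquad e_{R,s}=e_{Q,s}\chi_R.
\end{equation}
This applies whenever $R\subset Q$ meets $E_{Q,s}$. Consequently, for $R\subset Q$ the set $E_{R,s}$ is either contained in $E_{Q,s}$ or disjoint from it.

Replacing a function by its average on a cube can increase its Morrey norm without control. The next result shows that the functions $e_{Q,s}$ can be used instead, on all the cubes at the same time.

\begin{proposition}\label{doob}
Let $f\ge0$ and $\|f\|_X\le1$. There are numbers $s_Q\in[0,\infty]$ such that
\begin{equation*}
\int e_{Q,s_Q}\,d\sigma=\int_Qf\,d\sigma\ \text{ for all }Q,\qquad\Big\|\sup_Qe_{Q,s_Q}\Big\|_X^p\le2^pp'+1.
\end{equation*}
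\end{proposition}

\begin{proof}
As $s$ goes from $0$ to $\infty$, the integral $\int e_{Q,s}\,d\sigma$ increases continuously from $0$ to $\|\chi_Q\|_{X'}$. Let $s_Q$ be the smallest $s$ for which it equals $\int_Qf\,d\sigma$.

Let $0<r<s_Q$ and let $R_j$ be the maximal subcubes of $Q$ which are full for $r^p$. On $R_j$ we have $e_{Q,r}=e_{R_j,r}=e_{R_j,\infty}$, and the integral of this function is $\|\chi_{R_j}\|_{X'}\ge\int_{R_j}f\,d\sigma$. Subtracting these terms from the inequality $\int e_{Q,r}\,d\sigma\le\int_Qf\,d\sigma$ we obtain
\begin{equation}\label{weakQ}
r\,\sigma(E_{Q,r})\le\int_{E_{Q,r}}f\,d\sigma.
\end{equation}

Fix a cube $P$ and let $F_P=\sup_{Q\subset P}e_{Q,s_Q}$. The set $\{F_P>r\}$ is contained in the union $O_r$ of the sets $E_{Q,r}$ with $Q\subset P$ and $s_Q>r$. By the comment after \eqref{hered}, $O_r$ is the disjoint union of some of them. Hence \eqref{weakQ} holds with $O_r$ in place of $E_{Q,r}$, with a finite right-hand side. It follows that
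\begin{equation*}
r\,\sigma(\{F_P>r\})\le2\int_{P\cap\{f>r/2\}}f\,d\sigma.
\end{equation*}
Multiplying by $pr^{p-2}$ and integrating we get $\int F_P^p\,d\sigma\le2^pp'\varphi(P)$. The functions $e_{Q,s_Q}$ with $Q\supset P$ are all bounded on $P$ by $e_{P,\infty}$, which contributes at most $\varphi(P)$.
\end{proof}

We call \emph{levels} the numbers $s=2^k$, $k\in\mathbb Z$; sums in $s$ always run over levels. Let $\delta=(2^{p-1}-1)2^{-p-1}$. A pair $(Q,s)$, with $s$ a level, is \emph{regular} if
\begin{equation}\label{regular}
s^p\sigma(E_{Q,s})>\delta\,\rho(s^p\chi_Q).
\end{equation}
In this case $Q$ is not full for $s^p$. Let $E'_{Q,s}$ be the set of $x\in Q$ such that $(R,s)$ is regular whenever $x\in R\subset Q$. It is contained in $E_{Q,s}$ and it is empty unless $(Q,s)$ is regular. The following lemma allows us to discard the pairs which are not regular.

\begin{lemma}\label{reglemma}
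For $0\le S\le\infty$ it holds that $\int e_{Q,S}\,d\sigma\le2\sum_{s\le S}s\,\sigma(E'_{Q,s})$.
\end{lemma}

\begin{proof}
Since the sets $E_{Q,r}$ decrease with $r$, \eqref{layers} gives
\begin{equation}\label{discr}
e_{Q,S}\le\sum_{s\le S}s\chi_{E_{Q,s}}\le2e_{Q,S}.
\end{equation}
Thus $\Sigma=\sum_{s\le S}s\,\sigma(E_{Q,s})$ is finite and bounds $\int e_{Q,S}\,d\sigma$. For fixed $s$ let $R_j$ be the maximal subcubes of $Q$ such that $(R_j,s)$ is not regular. Then \eqref{hered} applies to them, and
\begin{equation*}
s^p\sigma(E_{Q,s}\setminus E'_{Q,s})=\sum_js^p\sigma(E_{R_j,s})\le\delta\sum_j\int e_{R_j,s}^p\,d\sigma\le\delta\,\rho(s^p\chi_Q).
\end{equation*}
By \eqref{layers}, $\rho(s^p\chi_Q)\le\sum_{r<s}(2r)^p\sigma(E_{Q,r})$, where $r$ runs over levels. Therefore
\begin{equation*}
\sum_{s\le S}s\,\sigma(E_{Q,s}\setminus E'_{Q,s})\le2^p\delta\sum_{r\le S}r^p\sigma(E_{Q,r})\sum_{s>r}s^{1-p}=\frac\Sigma2,
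\end{equation*}
and the lemma follows.
\end{proof}

\section{Positive dyadic operators}\label{dyadic}

Let $1<q<\infty$, let $\mu$ be a locally finite Borel measure and let $K_Q\in[0,\infty)$ for $Q\in\cD$. For $f\ge0$ define
\begin{equation*}
Tf=\sum_{R\in\cD}K_R\Big(\int_Rf\,d\sigma\Big)\chi_R.
\end{equation*}
We denote by $T_Q$ the operator obtained by keeping only the terms with $R\subset Q$, and by $\|T\|\in[0,\infty]$ the norm of $T$ from $X$ to $L^q(\mu)$. The constants in this section depend only on $p$ and $q$ unless otherwise stated.

We define two testing ratios for each cube $Q$ and each level $s$. The dual one involves the function
\begin{equation*}
h_Q=\sum_{R\subset Q}K_R\,\mu(R)\chi_R,\qquad\text{for which}\quad\int T_Qf\,d\mu=\int fh_Q\,d\sigma.
\end{equation*}
It is given by
\begin{equation}\label{thetastar}
\theta^*(Q,s)=s^{1-p}\left(\frac1{\mu(Q)}\int_0^s\rho\big(r^ph_Q^{p'}\big)\,\frac{dr}{r^p}\right)^{q-1},
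\end{equation}
and by $\theta^*(Q,s)=0$ if $\mu(Q)=0$.

For the direct ratio we test $T$ on $e_{Q,s}$. For $0\le s\le\infty$ let
\begin{equation*}
v(Q,s)=K_Q\int e_{Q,s}\,d\sigma\int_Q(T_Qe_{Q,s})^{q-1}\,d\mu.
\end{equation*}
If $(Q,s)$ is regular, let $s^-$ be the largest level below $s$ such that $(Q,s^-)$ is regular, or $s^-=0$ if there is none, and set
\begin{equation*}
d(Q,s)=\frac{v(Q,s)-v(Q,s^-)}{s^p\sigma(E_{Q,s})},
\end{equation*}
with the value $\infty$ if $v(Q,s)=\infty$. For the other pairs set $d(Q,s)=0$. Let $W_{Q,s}=\sum_{R\subset Q}d(R,s)\chi_R$. The direct ratio of a regular pair is the upper quartile of this function on $E_{Q,s}$:
\begin{equation}\label{theta}
\theta(Q,s)=\inf\big\{t\ge0:\ \sigma(E_{Q,s}\cap\{W_{Q,s}>t\})\le\tfrac14\sigma(E_{Q,s})\big\}.
\end{equation}
For the other pairs $\theta(Q,s)=0$. Finally, for $t>0$ let
\begin{equation*}
\Phi_t=\sup_{\theta(Q,s)>t}s^p\chi_Q,\qquad\Phi^*_t=\sup_{\theta^*(Q,s)>t}s^ph_Q^{p'},
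\end{equation*}
and define
\begin{equation*}
\cE(\mu)=\int_0^\infty\rho(\Phi_t)\,dt,\qquad\cE^*(\mu)=\int_0^\infty\rho(\Phi^*_t)\,dt.
\end{equation*}

\begin{theorem}\label{main}
Let $1<p,q<\infty$ and assume \eqref{gauge} and \eqref{locint}. Then $T$ is bounded from $X$ to $L^q(\mu)$ if and only if $\cE(\mu)$ and $\cE^*(\mu)$ are finite. Moreover,
\begin{equation*}
\|T\|^q\sim\cE(\mu)+\cE^*(\mu),
\end{equation*}
with constants depending only on $p$ and $q$.
\end{theorem}

\begin{remark}
To compare with \cite{Sa88,LSU09}, let $\varphi=1$, so that $X=L^p(\sigma)$ and $\rho(u)=\min(1,\int u\,d\sigma)$. If $s^p\sigma(Q)<1$, then $E_{Q,s}=Q$ and $e_{Q,s}=s\chi_Q$, and the $\sigma$-average of $W_{Q,s}$ on $Q$ is comparable to
\begin{equation*}
\frac{s^{q-p}}{\sigma(Q)}\int_Q(T_Q1)^q\,d\mu.
\end{equation*}
If $s^p\int h_Q^{p'}d\sigma\le1$, then $\theta^*(Q,s)=s^{q-p}\big(\mu(Q)^{-1}\int h_Q^{p'}d\sigma\big)^{q-1}$. For $p=q$ these are powers of the two ratios of Sawyer. The purpose of the increments and of the quartile in the definition of $\theta$ is to keep the same part of $\int(Tf)^qd\mu$ from being counted for many values of $t$.
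\end{remark}

The following notation is used in both halves of the proof. For $F\ge0$ let $\cA(F)$ be the set of regular pairs $(Q,s)$ such that $e_{Q,s}\le F$ everywhere, and let $S_Q(F)=\sup\{s:(Q,s)\in\cA(F)\}$. Then
\begin{equation}\label{telescope}
v(Q,S_Q(F))=\sum_{s:\,(Q,s)\in\cA(F)}s^p\sigma(E_{Q,s})\,d(Q,s).
\end{equation}
Indeed, if $(Q,s)\in\cA(F)$, then all the regular pairs $(Q,r)$ with $r<s$ are in $\cA(F)$, so the sum is telescopic. When its terms are finite we have $v(Q,r)\to0$ as $r\to0$, and otherwise both sides are infinite.

\subsection{Necessity}

We need to assemble many test functions into a single function of $X$, giving priority to those with a large ratio.

\begin{lemma}\label{select}
For $1\le i\le m$ let $t_i\in[0,\infty]$ and let $f_i\ge0$ vanish outside a cube $Q_i$. Assume that for every cube $R$
\begin{equation}\label{ancestors}
\int_R\max_{i:\,Q_i\supset R}f_i^p\,d\sigma\le A\,\varphi(R).
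\end{equation}
Then there is a set of indices $J$ with the following properties.

(a) The function $f=\max_{i\in J}f_i$ satisfies $\|f\|_X^p\le2A+1$.

(b) For each $t>0$ there are disjoint cubes $R_j$ such that every $Q_i$ with $i\notin J$ and $t_i>t$ lies in one of them, and
\begin{equation*}
\sum_j\varphi(R_j)\le\int\max_{i\in J,\ t_i>t}f_i^p\,d\sigma.
\end{equation*}
\end{lemma}

\begin{proof}
We can assume $t_1\ge t_2\ge\cdots$. We examine the indices in order and put $i$ in $J$ unless there is a cube $R\supset Q_i$ such that
\begin{equation}\label{blocked}
\int\max\{f_k^p:\ k\in J,\ k<i,\ Q_k\subset R\}\,d\sigma>\varphi(R).
\end{equation}
To prove (a) fix $R$. The indices with $Q_k\supsetneq R$ contribute at most $A\varphi(R)$ to $\int_Rf^p\,d\sigma$. Let $i$ be the last index of $J$ with $Q_i\subset R$, if there is one. It contributes at most $A\varphi(Q_i)\le A\varphi(R)$, and the previous ones contribute at most $\varphi(R)$ because \eqref{blocked} fails. To prove (b), choose a cube satisfying \eqref{blocked} for each $i\notin J$ with $t_i>t$, and keep the maximal ones.
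\end{proof}

\begin{proposition}\label{nec}
It holds that $\cE(\mu)+\cE^*(\mu)\le C\|T\|^q$.
\end{proposition}

\begin{proof}
Assume $\|T\|<\infty$. Then $\|h_Q\|_{X'}\le\|T\|\mu(Q)^{1/q'}<\infty$, so Lemma \ref{extremal} applies to $g_Q=h_Q^{p'-1}$. By monotone convergence it is enough to bound the integrals obtained when the suprema defining $\Phi_t$ and $\Phi_t^*$ are restricted to finitely many pairs $(Q_i,s_i)$ with positive ratio. In the two cases we set, respectively,
\begin{align*}
t_i&=\theta(Q_i,s_i),& u_i&=s_i^p\chi_{Q_i},& f_i&=e_{Q_i,s_i};\\
t_i&=\theta^*(Q_i,s_i),& u_i&=s_i^ph_{Q_i}^{p'},& f_i&=e^{g_{Q_i}}_{Q_i,s_i}.
\end{align*}

Let us check \eqref{ancestors}. Let $Q_i\supset R$. In the first case $f_i\le e_{R,\infty}$ on $R$, and we can take $A=1$. In the second case $h_{Q_i}-h_R$ is a nonnegative constant on $R$. Hence there is a constant $c\ge0$ such that
\begin{equation*}
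\max(g_R,c)\le g_{Q_i}\le2^{p'-1}\max(g_R,c)\qquad\text{on }R.
\end{equation*}
The monotonicity and the homogeneity of $\tau^g_Q$ then give
\begin{equation*}
f_i\le g_{Q_i}\,\tau_R^{g_{Q_i}}\le2^{p'-1}\max\big(e^{g_R}_{R,\infty},\,e_{R,\infty}\big)\qquad\text{on }R.
\end{equation*}
The right-hand side does not depend on $i$, so we can take $A=2^{p'+1}$.

In each case let $J$ and $f$ be given by Lemma \ref{select}, and let $u^t=\max\{u_i:i\in J,\ t_i>t\}$. Since $f_i^p\le u_i$, from \eqref{cover} and \eqref{minrho} we get
\begin{equation*}
\rho\Big(\max_{t_i>t}u_i\Big)\le\int\min(f^p,u^t)\,d\sigma+\rho(u^t)\le C\rho(u^t).
\end{equation*}
It remains to prove that $\int_0^\infty\rho(u^t)\,dt\le C\|T\|^q$.

\emph{The direct case.} For each level $s$ let
\begin{equation*}
k_s=\sum_{R:\,(R,s)\in\cA(f)}d(R,s)\chi_{E_{R,s}}.
\end{equation*}
If $i\in J$, then $W_{Q_i,s_i}\le k_{s_i}$ on $E_{Q_i,s_i}$ by \eqref{hered}. If moreover $t_i>t$, \eqref{regular} and \eqref{theta} give
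\begin{equation*}
\rho(u_i)\le\delta^{-1}s_i^p\sigma(E_{Q_i,s_i})\le4\delta^{-1}s_i^p\,\sigma(Q_i\cap\{k_{s_i}>t\}).
\end{equation*}
For each $s$ we add these inequalities over the maximal cubes among those with $i\in J$, $t_i>t$ and $s_i=s$. By subadditivity,
\begin{equation*}
\rho(u^t)\le4\delta^{-1}\sum_ss^p\sigma(\{k_s>t\}).
\end{equation*}
We integrate in $t$ and use \eqref{telescope}. Since $e_{R,S_R(f)}\le f$, we obtain
\begin{align*}
\frac\delta4\int_0^\infty\rho(u^t)\,dt&\le\sum_Rv(R,S_R(f))\le\sum_RK_R\int_Rf\,d\sigma\int_R(Tf)^{q-1}\,d\mu\\
&=\int(Tf)^q\,d\mu\le C\|T\|^q.
\end{align*}

\emph{The dual case.} Let $\gamma_i=t_is_i^{p-1}$. For $i\in J$, \eqref{thetastar} and Lemma \ref{extremal}(b) give
\begin{equation*}
\gamma_i\le\left(\frac{p'}{\mu(Q_i)}\int f_ih_{Q_i}\,d\sigma\right)^{q-1}\le\left(\frac{p'}{\mu(Q_i)}\int_{Q_i}Tf\,d\mu\right)^{q-1}.
\end{equation*}
The dyadic maximal operator associated with $\mu$ has norm at most $q'$ on $L^q(\mu)$. Therefore $\Gamma=\max_{i\in J}\gamma_i\chi_{Q_i}$ satisfies $\|\Gamma\|_{L^{q'}(\mu)}\le C\|T\|^{q-1}$. Let $h=\max_{i\in J}\gamma_ih_{Q_i}$. Since $h\le\sum_RK_R\chi_R\int_R\Gamma\,d\mu$, we have
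\begin{equation*}
\|h\|_{X'}\le\|T\|\,\|\Gamma\|_{L^{q'}(\mu)}\le C\|T\|^q.
\end{equation*}
On the other hand $u_i=(\gamma_ih_{Q_i}/t_i)^{p'}$, so that $u^t\le(h/t)^{p'}$. As $h$ is supported in a cube, the substitution $t=r^{1-p}$ and Lemma \ref{extremal}(b) yield
\begin{equation*}
\int_0^\infty\rho(u^t)\,dt\le(p-1)\int_0^\infty\rho(r^ph^{p'})\,\frac{dr}{r^p}=p\|h\|_{X'}\le C\|T\|^q.\qedhere
\end{equation*}
\end{proof}

\subsection{Sufficiency}

We begin with two lemmas which involve only the dual ratio.

\begin{lemma}\label{onecube}
Let $f\ge0$ and $\|f\|_X\le L$, with $L\ge1$. For every cube $Q$ and every $\gamma>0$,
\begin{equation*}
\gamma\int fh_Q\,d\sigma\le(p-1)L^p\gamma^{q'}\mu(Q)+2^{p-1}\int_0^\infty\int_{\{f^p\le\Phi^*_t\}}f^p\,d\sigma\,dt.
\end{equation*}
\end{lemma}

\begin{proof}
We can assume $\mu(Q)>0$. By Fubini's theorem,
\begin{equation*}
\gamma\int fh_Q\,d\sigma=(p-1)\gamma\int_0^\infty\int_{\{f^p\le r^ph_Q^{p'}\}}f^p\,d\sigma\,\frac{dr}{r^p}.
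\end{equation*}
Let $r_0\in[0,\infty]$ be the supremum of the numbers $r$ for which
\begin{equation*}
\int_0^r\rho\big(z^ph_Q^{p'}\big)\,\frac{dz}{z^p}\le\gamma^{q'-1}\mu(Q).
\end{equation*}
By \eqref{minrho}, the part $r<r_0$ is bounded by the first term of the statement. For $r>r_0$ let $s$ be the level in $[r,2r)$ and let $t=\gamma(2r)^{1-p}$. Then $\theta^*(Q,s)>\gamma s^{1-p}>t$, and hence $r^ph_Q^{p'}\le\Phi_t^*$. Changing the variable from $r$ to $t$ we obtain the second term.
\end{proof}

Let $\cF$ be a finite family of cubes and let $U=\sum_{Q\in\cF}c_Q\chi_Q$, with $0<c_Q<\infty$. We divide $\cF$ into \emph{blocks} as follows. For $Q\in\cF$ let $k(Q)$ be the integer $k$ such that
\begin{equation*}
2^k<\sum_{R\in\cF,\ R\supset Q}c_R\le2^{k+1},
\end{equation*}
and let $G(Q)$ be the largest cube $G\in\cF$ with $G\supset Q$ and $k(G)=k(Q)$. Let $\cG$ be the family of the cubes $G(Q)$. For $G\in\cG$ set $\cF_G=\{Q\in\cF:G(Q)=G\}$ and $U_G=\sum_{Q\in\cF_G}c_Q\chi_Q$. If $G,G'\in\cG$ and $G'\subsetneq G$, then $k(G')>k(G)$. Hence for such cubes
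\begin{equation}\label{blocks}
Q\in\cF_G\ \text{ and }\ Q\cap G'\ne\emptyset\quad\Longrightarrow\quad G'\subset Q.
\end{equation}

\begin{lemma}\label{blocklemma}
Let $F\ge0$ and $\|F\|_X\le L$, with $L\ge1$. For each level $s$ let $Y_{G,s}$, $G\in\cG$, be pairwise disjoint measurable subsets of $\{F\ge s\}$. Assume that for some functions $V_G\ge0$
\begin{equation*}
U_G\le V_G+T_G\Big(\sum_ss\chi_{Y_{G,s}}\Big)\qquad\text{for all }G\in\cG.
\end{equation*}
Then, with $C=C(p,q,L)$,
\begin{equation*}
\int U^q\,d\mu\le C\sum_{G\in\cG}\int V_G^q\,d\mu+C\,\cE^*(\mu).
\end{equation*}
\end{lemma}

\begin{proof}
Let $2^k<U(x)\le2^{k+1}$. The cubes with $k(Q)\le k-2$ contribute at most $2^{k-1}$ to $U(x)$, and the other cubes containing $x$ lie in at most two blocks. Thus $U\le8\max_GU_G$.

Let $f_G=\sup_ss\chi_{Y_{G,s}}\le F$ and $\gamma_G=2^{(k(G)+1)(q-1)}$. We have $U_G\le2^{k(G)+1}$ and $U_G\le V_G+2T_Gf_G$. Hence $U_G^q\le2^qV_G^q+4\gamma_GT_Gf_G$, and
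\begin{equation}\label{firstsplit}
\int U^q\,d\mu\le C\sum_G\int V_G^q\,d\mu+C\sum_G\gamma_G\int f_Gh_G\,d\sigma.
\end{equation}
The cubes $G\in\cG$ with $k(G)=k$ are disjoint and lie in $\{U>2^k\}$, so that
\begin{equation*}
\sum_G\gamma_G^{q'}\mu(G)\le\sum_k2^{(k+1)q}\mu(\{U>2^k\})\le C\int U^q\,d\mu.
\end{equation*}
At a point where $F$ is finite the nonzero values of the functions $f_G$ are different levels. Therefore
\begin{equation*}
\sum_Gf_G^p\,\chi_{\{f_G^p\le\Phi_t^*\}}\le2\min(F^p,\Phi_t^*)\qquad\text{a.e.}
\end{equation*}
We apply Lemma \ref{onecube} to $f_G$ with $\gamma=\varepsilon\gamma_G$, add in $G$ and use \eqref{minrho}. The last sum in \eqref{firstsplit} is then bounded by
\begin{equation*}
C\varepsilon^{q'-1}\int U^q\,d\mu+C\varepsilon^{-1}\cE^*(\mu).
\end{equation*}
Since $\int U^qd\mu$ is finite, the first term is absorbed when $\varepsilon$ is small.
\end{proof}

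\begin{proposition}\label{suf}
It holds that $\|T\|^q\le C(\cE(\mu)+\cE^*(\mu))$.
\end{proposition}

\begin{proof}
We can assume $\cE(\mu)<\infty$. Since $\rho(s^p\chi_Q)>0$ for regular pairs, all the numbers $d(Q,s)\le\theta(Q,s)$ are then finite.

Let $f\ge0$ with $\|f\|_X\le1$, and let $F=\sup_Qe_{Q,s_Q}$ be the function of Proposition \ref{doob}. Write $\cA=\cA(F)$ and $S_Q=S_Q(F)$. By Lemma \ref{reglemma},
\begin{equation*}
Tf\le2\sum_Qc_Q\chi_Q,\qquad\text{where}\quad c_Q=K_Q\sum_{s:\,(Q,s)\in\cA}s\,\sigma(E'_{Q,s}).
\end{equation*}
The coefficients are finite by \eqref{discr}. It is enough to estimate $\int U^qd\mu$ for $U=\sum_{Q\in\cF}c_Q\chi_Q$, where $\cF$ is a finite family of cubes with $c_Q>0$.

We divide $\cF$ into blocks. A pair $(Q,s)\in\cA$ with $Q\in\cF_G$ is called \emph{old} if $(R,s)\in\cA$ for every $R\in\cD$ with $Q\subset R\subset G$, and \emph{new} otherwise. Let $c_Q'$ be the part of $c_Q$ which comes from old pairs, and set
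\begin{equation*}
V_G=\sum_{Q\in\cF_G}c'_Q\chi_Q,\qquad Y_{G,s}=\bigcup\{E'_{Q,s}:\ Q\in\cF_G,\ (Q,s)\text{ new}\}.
\end{equation*}

\emph{The new pairs.} It is clear that $U_G\le V_G+T_G(\sum_ss\chi_{Y_{G,s}})$ and that $F\ge s$ on $Y_{G,s}$. Let us see that for fixed $s$ these sets are disjoint. Otherwise there are $G'\subsetneq G$ in $\cG$, new pairs $(Q,s)$ and $(Q',s)$ with $Q\in\cF_G$ and $Q'\in\cF_{G'}$, and a point $x\in E'_{Q,s}\cap E'_{Q',s}$. By \eqref{blocks}, $G'\subset Q$. If $Q'\subset R\subset G'$, then $x\in R\subset Q$. Hence $(R,s)$ is regular, and $e_{R,s}\le e_{Q,s}\le F$ by \eqref{hered}. This means that $(Q',s)$ is old, a contradiction. Thus Lemma \ref{blocklemma} applies, and it remains to prove that
\begin{equation}\label{remains}
\sum_G\int V_G^q\,d\mu\le C\,\cE(\mu).
\end{equation}

\emph{The old pairs.} The inequality $(\sum_ia_i)^q\le q\sum_ia_i(\sum_{j\ge i}a_j)^{q-1}$ gives
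\begin{equation*}
V_G^q\le q\sum_{R\in\cF_G}c'_R\chi_R\Big(\sum_{Q\in\cF_G,\ Q\subset R}c'_Q\chi_Q\Big)^{q-1}.
\end{equation*}
Let $Q\subset R$ be cubes of $\cF_G$ and let $(Q,s)$ be old. Then $s\le S_R$, and no cube between $Q$ and $R$ is full for $s^p$, so that $E'_{Q,s}\subset E_{R,s}\cap Q$. By \eqref{discr} it follows that $c'_Q\le2K_Q\int_Qe_{R,S_R}\,d\sigma$. Consequently, using \eqref{telescope},
\begin{equation}\label{oldsum}
\sum_G\int V_G^q\,d\mu\le q2^q\sum_{R\in\cF}v(R,S_R)=q2^q\sum_ss^p\int k_s\,d\sigma,
\end{equation}
where now
\begin{equation*}
k_s=\sum_{R\in\cF:\,(R,s)\in\cA}d(R,s)\chi_{E_{R,s}}.
\end{equation*}

Fix $s$ and $t>0$. At a point where $k_s>t$, add the terms of $k_s$ from the largest cube to the smallest one, and stop at the first cube $Q$ for which the partial sum exceeds $t$. The functions $\chi_{E_{R,s}}$ with $R\supset Q$ are constant on $E_{Q,s}$. Hence $\{k_s>t\}$ is the disjoint union of the sets $E_{Q,s}$ of the stopping cubes, and on each of them $k_s\le t+W_{Q,s}$. If $\theta(Q,s)\le t$, then
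\begin{equation*}
\sigma(E_{Q,s}\cap\{k_s>2t\})\le\tfrac14\sigma(E_{Q,s}).
\end{equation*}
If $\theta(Q,s)>t$, then $s^p\le\min(F^p,\Phi_t)$ on $E_{Q,s}$. Altogether,
\begin{equation*}
\sigma(\{k_s>2t\})\le\tfrac14\sigma(\{k_s>t\})+\sigma(\{s^p\le\min(F^p,\Phi_t)\}).
\end{equation*}
We integrate in $t$. Since $\int k_s\,d\sigma$ is finite,
\begin{equation*}
\int k_s\,d\sigma\le4\int_0^\infty\sigma(\{s^p\le\min(F^p,\Phi_t)\})\,dt.
\end{equation*}
Multiplying by $s^p$, adding over the levels and using \eqref{minrho}, we get
\begin{equation*}
\sum_ss^p\int k_s\,d\sigma\le8\int_0^\infty\int\min(F^p,\Phi_t)\,d\sigma\,dt\le C\,\cE(\mu).
\end{equation*}
Together with \eqref{oldsum} this proves \eqref{remains}.
\end{proof}

Propositions \ref{nec} and \ref{suf} prove Theorem \ref{main}.

\section{The Riesz potential}\label{riesz}

We return to the spaces defined with balls. The constants may now depend on $n$, on $\alpha$ and on the constants in the hypotheses, but not on $\mu$. We assume that the function $\varphi$ of the source space satisfies
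\begin{equation}\label{gaugeball}
\varphi(B_1)\le C\varphi(B_2)\ \text{ if }B_1\subset2B_2,\qquad\lim_{r\to0}\frac{r^n}{\varphi(B(x,r))}=0\ \text{ a.e.}
\end{equation}
Recall that a weight $w$ in the reverse H\"older class $RH_\nu$ is doubling and satisfies
\begin{equation}\label{RH}
\frac{w(E)}{w(B)}\le C\left(\frac{|E|}{|B|}\right)^{1/\nu'}\qquad\text{for }E\subset B.
\end{equation}
For the scale \eqref{scale}, the second condition in \eqref{gaugeball} holds whenever $\lambda_1+\lambda_2<n$, by the differentiation theorem. The first one holds
\begin{itemize}
\item for every weight $w$, if $\lambda_2=0\le\lambda_1$ (Lebesgue and Samko spaces);
\item for every doubling weight, if $\lambda_1,\lambda_2\ge0$ (this includes the Komori-Shirai spaces);
\item for $w\in RH_\nu$, if $\lambda_2\ge0$ and $\lambda_1\nu'+\lambda_2\ge0$ (this allows $\lambda_1<0$ and $\lambda_2=n$).
\end{itemize}

By the three lattice theorem \cite[Theorem 3.1]{LN19} there are dyadic lattices $\cD_1,\dots,\cD_{3^n}$ such that each ball lies in a cube of comparable size belonging to one of them. On each $\cD_j$ we use the notation of the previous sections with
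\begin{equation*}
\sigma=w^{1-p'},\qquad\varphi(Q)=\sup_{B\subset Q}\varphi(B),\qquad K_Q=\ell(Q)^{\alpha-n},
\end{equation*}
and we denote by $X_j$, $T^j$, $\cE_j$ and $\cE_j^*$ the resulting objects. We write $\mu_B$ for the restriction of $\mu$ to $B$.

\begin{theorem}\label{teoriesz}
Let $1<p,q<\infty$ and $0<\alpha<n$. Let $w$ be a weight and let $\varphi$ satisfy \eqref{gaugeball}. Let $\mu\ne0$ be a locally finite Borel measure and let $\psi$ be any positive function on the set of balls. Then \eqref{problem} holds if and only if \eqref{locint} holds in each lattice and
\begin{equation*}
\sup_B\frac1{\psi(B)}\sum_{j=1}^{3^n}\big(\cE_j(\mu_B)+\cE_j^*(\mu_B)\big)<\infty.
\end{equation*}
This supremum is then comparable to the $q$-th power of the best constant in \eqref{problem}.
\end{theorem}

\begin{proof}
By \eqref{gaugeball}, $\varphi(Q)\sim\varphi(B)$ whenever the cube $Q$ and the ball $B$ intersect and have comparable sizes. Thus \eqref{gauge} holds, and $\|f\|_{X_j}\sim\|f\sigma\|_{\cL^p(\varphi,w)}$ for each $j$. If \eqref{locint} fails for some $Q$, then $\int_Qf$ is unbounded on the unit ball of $\cL^p(\varphi,w)$. Since $I_\alpha f\ge c\int_Qf$ on a fixed ball of positive $\mu$-measure, \eqref{problem} fails too.

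Assume now \eqref{locint}. For $x\ne y$, the choice of the lattices and the sum of a geometric series give
\begin{equation*}
|x-y|^{\alpha-n}\sim\sum_j\sum_{Q\in\cD_j}\ell(Q)^{\alpha-n}\chi_Q(x)\chi_Q(y).
\end{equation*}
Hence $I_\alpha(f\sigma)\sim\sum_jT^jf$ at every point, for $f\ge0$. The best constant in \eqref{problem} is therefore comparable to
\begin{equation*}
\sup_B\psi(B)^{-1/q}\sum_j\|T^j\|_{X_j\to L^q(\mu_B)},
\end{equation*}
and we apply Theorem \ref{main}.
\end{proof}

The same proof works for any kernel which is comparable to a finite sum of positive dyadic kernels.

\subsection{Reduction to one condition}

In the theorem of Kerman and Sawyer only the dual testing condition is needed. The same happens here when the Hardy-Littlewood maximal operator $M$ is bounded on the source space. Weights with this property, many of them outside $A_p$, are given in \cite[Theorems 3.4 and 3.5]{DR20}.

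We use a standard stopping argument (see \cite{Pe94}). Fix a lattice, a cube $P$ and a locally integrable $f\ge0$, and let $\langle f\rangle_Q$ be the Lebesgue average of $f$ on $Q$. Let $\cS$ be the smallest family which contains $P$ and, together with each cube $Q$, the maximal cubes $R\subset Q$ with $\langle f\rangle_R>2\langle f\rangle_Q$. Removing these cubes from $Q\in\cS$ we obtain pairwise disjoint sets $Z_Q$ with $|Z_Q|\ge|Q|/2$. Since $\sum_{R\subset Q}\ell(R)^\alpha\chi_R\le C\ell(Q)^\alpha\chi_Q$, we have
\begin{equation}\label{sparse}
T_P(f/\sigma)=\sum_{Q\subset P}\ell(Q)^\alpha\langle f\rangle_Q\chi_Q\le C\sum_{Q\in\cS}\ell(Q)^\alpha\langle f\rangle_Q\chi_Q.
\end{equation}

\begin{theorem}\label{teoks}
If in addition $M$ is bounded on $\cL^p(\varphi,w)$, then \eqref{locint} holds and the terms $\cE_j(\mu_B)$ can be omitted in Theorem \ref{teoriesz}.
\end{theorem}

\begin{proof}
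The first assertion follows from $\langle f\rangle_Q\chi_Q\le CMf$. For the second one it is enough to prove $\|T\|^q\le C\cE^*(\mu)$ in each lattice and for every $\mu$. Let $f\ge0$ have norm at most $1$ in $\cL^p(\varphi,w)$ and let $F=Mf/\sigma$, so that $\|F\|_X\le C$. For $Q\in\cS$ we have
\begin{equation*}
\ell(Q)^\alpha\langle f\rangle_Q\le Cc_Q,\qquad\text{where}\quad c_Q=K_Q\int_{Z_Q}F\,d\sigma.
\end{equation*}
For a finite family $\cF\subset\cS$ of cubes with $c_Q>0$ we apply Lemma \ref{blocklemma} with
\begin{equation*}
V_G=0,\qquad Y_{G,s}=\{F\ge s\}\cap\bigcup_{Q\in\cF_G}Z_Q.
\end{equation*}
Its hypothesis holds because $F\le\sum_ss\chi_{\{F\ge s\}}$. By \eqref{sparse} we obtain $\int(T_P(f/\sigma))^q\,d\mu\le C\cE^*(\mu)$, and we let $P$ increase to $\rn$.
\end{proof}

\subsection{The case of Muckenhoupt weights}

For $A_p$ weights and $p<q$ there is a simpler formula. Let $\varphi$ be as in \eqref{scale} and define
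\begin{equation*}
\mathcal M\mu(x)=\sup_{B=B(x,r)}r^{\alpha q}\left(\frac{\varphi(B)}{w(B)}\right)^{q/p}\frac{\mu(B)}{\varphi(B)}.
\end{equation*}
Let $H^\varphi(O)$ be the infimum of $\sum_i\varphi(B_i)$ over the countable coverings of $O$ by balls, and let $\int g\,dH^\varphi=\int_0^\infty H^\varphi(\{g>t\})\,dt$.

\begin{theorem}\label{teoadams}
Let $1<p<q<\infty$, $0<\alpha<n$ and $w\in A_p\cap RH_\nu$. Assume that $0\le\lambda_2\le n$ and $0<\lambda_1\nu'+\lambda_2<n-\alpha p\nu'$. Then for every locally finite Borel measure $\mu$,
\begin{equation*}
\|I_\alpha\|^q_{\cL^{p,\lambda}(w)\to L^q(\mu)}\sim\int\mathcal M\mu\,dH^\varphi.
\end{equation*}
Consequently, \eqref{problem} holds if and only if $\int\mathcal M\mu_B\,dH^\varphi\le C\psi(B)$ for all balls $B$.
\end{theorem}

\begin{proof}
Fix one of the lattices and set
\begin{equation*}
N_Q=\left(\frac{\varphi(Q)}{w(Q)}\right)^{1/p},\qquad D_Q=\ell(Q)^\alpha N_Q,\qquad b_Q=D_Q^q\,\frac{\mu(Q)}{\varphi(Q)}.
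\end{equation*}
Let $b=\sup_Qb_Q\chi_Q$ and let $H$ be the content defined with cubes instead of balls. By doubling, $H\sim H^\varphi$, and $\mathcal M\mu$ is comparable to the maximum of the functions $b$ of the different lattices. Thus it is enough to prove $\|T\|^q\sim\int b\,dH$. The hypotheses and \eqref{RH} provide $\varepsilon>0$ such that for $R\subset Q$
\begin{equation}\label{geometric}
\varphi(R)\le C\left(\frac{\ell(R)}{\ell(Q)}\right)^\varepsilon\varphi(Q),\qquad D_Q\le C\left(\frac{\ell(R)}{\ell(Q)}\right)^\varepsilon D_R.
\end{equation}
In particular $N_Q\le CN_R$.

\emph{The upper bound.} Let $f\ge0$ have norm at most $1$ in $\cL^{p,\lambda}(w)$. The $A_p$ condition gives $y_Q:=\langle f\rangle_Q/N_Q\le C$. On a cube $R$ the dyadic maximal function therefore satisfies $M^{\cD}f\le M^{\cD}(f\chi_R)+CN_R$, and since $w\in A_p$,
\begin{equation}\label{Mfrost}
\int_R(M^{\cD}f)^pw\le C\varphi(R).
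\end{equation}
We argue now as Hedberg \cite{He72}. With $\cS$ as in \eqref{sparse}, fix $x$ and let $\Lambda$ be the supremum of $D_Qy_Q^{p/q}$ over the cubes $Q\in\cS$ containing $x$. For these cubes
\begin{equation*}
\ell(Q)^\alpha\langle f\rangle_Q=D_Qy_Q\le\min\big(CD_Q,\ \Lambda^{q/p}D_Q^{1-q/p}\big).
\end{equation*}
By \eqref{geometric}, the number of cubes $Q\ni x$ with $2^k\le D_Q<2^{k+1}$ is bounded uniformly in $k$. As $q>p$, the sum in \eqref{sparse} is at most $C\Lambda$ at $x$. Hence $(T_P(f/\sigma))^q\le C\sum_{Q\in\cS}D_Q^qy_Q^p\chi_Q$. Using $w(Q)\le Cw(Z_Q)$ we get
\begin{equation*}
\int(T_P(f/\sigma))^q\,d\mu\le C\sum_{Q\in\cS}b_Q\langle f\rangle_Q^p\,w(Q)\le C\int b\,(M^{\cD}f)^pw.
\end{equation*}
By \eqref{Mfrost} the last integral is at most $C\int b\,dH$. We let $P$ increase to $\rn$.

\emph{The lower bound.} Enumerate the cubes as $Q_1,Q_2,\dots$ and apply Lemma \ref{select} to $t_i=b_{Q_i}$ and $f_i=N_{Q_i}\sigma^{-1}\chi_{Q_i}$, $1\le i\le m$. Since $f_i^p\sigma=N_{Q_i}^pw\chi_{Q_i}$, condition \eqref{ancestors} holds and $\int f_i^p\,d\sigma=\varphi(Q_i)$. Let $H_m(t)$ be the infimum of $\sum_R\varphi(R)$ over the families of cubes such that each $Q_i$ with $i\le m$ and $t_i>t$ lies in one of them. Part (b) of the lemma gives $H_m(t)\le2\sum_{i\in J,\,t_i>t}\varphi(Q_i)$. Since $Tf\ge\sum_{i\in J}D_{Q_i}\chi_{Q_i}$,
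\begin{equation*}
\int_0^\infty H_m(t)\,dt\le2\sum_{i\in J}D_{Q_i}^q\,\mu(Q_i)\le2\int(Tf)^q\,d\mu\le C\|T\|^q.
\end{equation*}
The sequence $H_m(t)$ increases, and it remains to see that $H(\{b>t\})\le\lim_mH_m(t)$ when the limit is finite. Take for each $m$ a family which attains $H_m(t)$ up to $1/m$. Pass to a subsequence along which each cube is eventually always in the family or eventually never in it. By \eqref{geometric}, only finitely many ancestors of a given $Q_i$ can appear in these families. Hence the limit family covers $\{b>t\}$, and Fatou's lemma ends the proof.
\end{proof}

\begin{remark}
Let $w=1$, $\lambda_2=0$ and $0<\lambda_1<n-\alpha p$. Taking $\nu$ large we obtain \eqref{classical}. For $\psi(B(x,r))=r^\kappa$, $\kappa\ge0$, the characteristic functions of balls show that
\begin{equation}\label{ballcond}
\mu(B(x,r))\le Cr^{a},\qquad a=\beta-\lambda_1+\kappa,
\end{equation}
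is necessary for \eqref{problem}, so only the case $a\le n$ is of interest.

For $\kappa\ge\lambda_1$ this condition is also sufficient. Indeed, for $B=B(x_0,r)$ it gives $\mathcal M\mu_B(x)\le Cr^{\kappa-\lambda_1}(1+|x-x_0|/r)^{-\beta}$, and $\beta>\lambda_1$.

For $\kappa<\lambda_1$ it is not sufficient. Let $\kappa<\kappa_1\le\min(\lambda_1,a)$. Let $O$ be a union of unit cubes arranged as a Cantor set of dimension $\kappa_1$, so that $|O\cap B(x,r)|\le Cr^{\kappa_1}$ and $|O\cap B(0,r)|\ge cr^{\kappa_1}$ for $r\ge1$. Then $d\mu=\chi_O\,dx$ satisfies \eqref{ballcond} and $\chi_O\in\cL^{p,\lambda}(1)$. But $I_\alpha\chi_O\ge c$ on $O$, so that $I_\alpha\chi_O\notin\cL^q(\psi,\mu)$. Thus the integral with respect to the content cannot be replaced by the condition on single balls, even when the source space is unweighted.
\end{remark}

\end{document}
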